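\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Free Boundary CMC Surfaces of Bounded Genus]{Compactness of Free Boundary CMC Surfaces of Bounded Genus without Area Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a compact $3$-manifold with nonnegative Ricci curvature and strictly convex boundary, we bound the area and boundary length of an embedded free boundary CMC surface in terms of its genus and an upper bound for its mean curvature. The number of boundary components plays no role. In an arbitrary compact $3$-manifold the same holds for separating surfaces whose mean curvature stays away from zero. In these settings this removes the area and length hypotheses from the compactness theorem of Aiex--Hong. We also remove the convexity hypothesis from their multiplicity one statement.
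\end{abstract}

\maketitle

\section{Introduction}

A free boundary constant mean curvature (CMC) surface in a Riemannian $3$-manifold $N$ is a surface of constant mean curvature whose boundary lies on $\partial N$ and which meets $\partial N$ orthogonally. Fraser--Li \cite{FL} proved that the embedded minimal ones of a fixed topological type form a compact space when $\Ric_N\geq0$ and $\partial N$ is strictly convex. No area bound is assumed in their theorem. It follows from a Steklov eigenvalue estimate, and depends only on the genus \cite[Lemma 2.2 and Proposition 3.4]{FL}.

Aiex--Hong \cite[Theorem 5.1]{AH} proved a CMC version. They assume bounds on the mean curvature, the genus, the number of boundary components, the area and the boundary length, and also that $H_{\partial N}$ exceeds the mean curvature bound. They obtain subsequential convergence away from finitely many points, and show that it is $1$-sheeted if the limit is not minimal and $\partial N$ is strictly convex. They explain that the area and length bounds are assumed because the Steklov and isoperimetric estimates are unavailable for CMC surfaces.

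The purpose of this article is to derive those bounds from the genus. We normalise mean curvatures to be nonnegative.

\begin{maintheorem}
Let $N$ be a compact connected Riemannian $3$-manifold with boundary. Let $\Sigma_i$ be connected embedded free boundary CMC surfaces in $N$ with mean curvature $H_i\leq H_0$ and genus at most $g_0$. Assume one of the following:
\begin{enumerate}[(i)]
\item $\Ric_N\geq0$ and $\partial N$ is nonempty and strictly convex;
\item each $\Sigma_i$ separates $N$ and $\inf_i H_i>0$;
\item the areas of the $\Sigma_i$ are bounded.
\end{enumerate}
Then the areas and the boundary lengths of the $\Sigma_i$ are bounded. Along a subsequence $H_i\to H$ and the following hold.
\begin{enumerate}[(1)]
\item In $N\setminus\partial N$, away from a locally finite set $\Gamma$, the surfaces converge smoothly and locally graphically to a smooth almost embedded CMC surface, possibly empty. In cases (i) and (ii) the convergence is $1$-sheeted if $H>0$.
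\item Suppose also that the number of boundary components is bounded. Then, away from a finite set $\Gamma$, the surfaces converge up to the boundary to a smooth compact almost embedded free boundary CMC surface $\Sigma$. If $H>0$, the convergence is $1$-sheeted. If $H=0$, then $\Sigma$ is embedded, and in case (i) there are at most two sheets. If $H_{\partial N}>H$, the interior of $\Sigma$ does not touch $\partial N$.
\end{enumerate}
\end{maintheorem}

Case (iii) with conclusion (2) contains the theorem of Aiex--Hong, without the length bound and without convexity. Case (i) is a CMC compactness theorem under exactly the ambient hypotheses of Fraser--Li, for every $H_0$. Case (ii) makes no curvature assumption on $N$ or $\partial N$, and separation is automatic there if $b_1(N)=0$.

The remaining hypotheses are needed. The area bound in (ii) fails if either of the two conditions is dropped. Two sheets do occur in the Euclidean ball, and conclusion (2) fails if the number of boundary components is unbounded. See Remarks \ref{ex1}--\ref{ex3}. Our constants come from a compactness argument, and we make no claim about their growth in $g_0$.

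For closed CMC surfaces, area bounds in terms of the genus were proved by Meeks--Tinaglia \cite{MT} in flat tori and by Jiang \cite{J} in hyperbolic manifolds. Bounds in terms of the Morse index are due to Bourni--Sharp--Tinaglia \cite{BST} and Saturnino \cite{Sa}. Sun \cite{Su} studied compactness under area and genus bounds. The difficulty particular to our setting is that Gauss--Bonnet gives no control of the curvature near $\partial N$ when there are arbitrarily many boundary components. Our area estimates therefore use no curvature estimate at all.

We briefly describe the proof. A surface of large area and bounded genus contains many disjoint planar pieces of bounded size. Each piece separates a definite measure of pairs of nearby points, so some pair is separated by many sheets. A two-point maximum principle shows that sheets whose mean curvature vectors face each other are at distance at least $cH$. This bounds the area by $C/H$. In case (i) we then apply Reilly's formula to a single layer potential and show that low eigenfunctions of $\Sigma$ can hardly distinguish neighbouring sheets. The planar pieces produce low frequency functions that do distinguish them, and this gives a bound that is uniform as $H\to0$. The $1$-sheeted convergence follows from a short separation argument.

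Section 2 fixes notation and lists the results we quote. Section 3 proves the distance estimate between sheets. Sections 4 and 5 contain the two area estimates, and Section 6 proves the Main Theorem.

\section{Preliminaries}

In Sections 2--5, $\Sigma\subset N$ is a smooth compact connected embedded surface with $\Sigma\cap\partial N=\partial\Sigma$, orthogonal to $\partial N$. It has genus at most $g_0$, counting cross-caps if it is non-orientable, and constant mean curvature $H\in[0,H_0]$. When $H>0$ we write its mean curvature vector as $H\nu$ with $|\nu|=1$. The inward unit normal of $\partial N$ is $\eta$, and $|\cdot|$ also denotes area or length. Positive constants $c,C$ depend only on $N$, $H_0$, $g_0$ and on parameters that have been fixed.

We embed $N$ isometrically in some $\R^L$ and put $B_s(x)=\{y\in N:|y-x|<s\}$. The mean curvature vector $\mathbf H$ of $\Sigma$ in $\R^L$ is the sum of $H\nu$ and a bounded vector normal to $N$. Fix a finite atlas modelled on $\R^3$ and a half-space. Choose $s_0\in(0,1)$ so that, for each $x$, the balls $B_s(x)$ with $s\leq5s_0$ are all convex in one chart. The \emph{segment} from $p$ to $q$ is the straight segment $\sigma:[0,1]\to N$ in that chart. For $s_0$ small it has length at most $2|p-q|$, and
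\begin{equation}\label{segment}
\sigma(t)=p+t(q-p)+O(t|q-p|^2).
\end{equation}
Such a ball $B$ is simply connected. Hence each component of $\Sigma\cap B$ divides $B$ into exactly two relatively open \emph{sides}.

The divergence theorem, applied to a fixed extension of $\eta$, gives the first inequality below. Combining it with the Michael--Simon inequality \cite{MS} gives the second:
\begin{equation}\label{sobolev}
\int_{\partial\Sigma}|f|\leq C\int_\Sigma(|\nabla f|+|f|),\qquad \|f\|_{L^2(\Sigma)}\leq C\int_\Sigma(|\nabla f|+|f|).
\end{equation}
In particular $|\partial\Sigma|\leq C|\Sigma|$. The area $a(s)$ of an intrinsic ball $B^\Sigma_s(x)$ satisfies $a^{1/2}\leq C(a'+a)$. This and the free boundary monotonicity formula \cite{GJ} give, for $s\leq s_0$,
\begin{equation}\label{density}
|B^\Sigma_s(x)|\geq cs^2\quad(x\in\Sigma),\qquad |\Sigma\cap B_s(x)|\leq C|\Sigma|s^2\quad(x\in N).
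\end{equation}

We use Allard's compactness theorem for integral varifolds and the constancy theorem \cite[\S\S41--42]{Si}, as well as the next two results. The \emph{double} of an annulus $\{r\leq|z-z_0|<R\}$, where $0\leq r<R$, is $\{r/2\leq|z-z_0|<2R\}$.

\begin{theorem}[Grigor'yan--Netrusov--Yau \cite{GNY}]\label{gny}
There is an absolute constant $c_0>0$ with the following property. For every finite non-atomic Borel measure $\mu$ on $\mathbb C$ and every $n\geq1$ there are $n$ annuli, each of measure at least $c_0\mu(\mathbb C)/n$, whose doubles are disjoint.
\end{theorem}

\begin{theorem}[Meyers--Ziemer \cite{MZ}]\label{mz}
If a measure $\mu$ on $\R^3$ gives mass at most $Ms^2$ to every ball of radius $s$, then $\int|v|\,d\mu\leq CM\int|\nabla v|$ for all $v\in C_c^\infty(\R^3)$, with $C$ absolute.
\end{theorem}

Suppose $\Sigma$ separates $N$. Let $v\geq0$ be in $W^{1,1}$ and continuous up to the boundary on each side, with traces $v^\pm$ on $\Sigma$. Localise in charts, reflect across $\partial N$ and mollify. Then Theorem \ref{mz} and \eqref{density} give
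\begin{equation}\label{trace}
\int_\Sigma(v^++v^-)\leq C|\Sigma|\Big(\int_{N\setminus\Sigma}(v+|\nabla v|)+\int_\Sigma|v^+-v^-|\Big).
\end{equation}

\section{Distance estimate}

In this section $H>0$, $s\leq s_0$ and $B=B_{5s}(x)$. Constants may depend on $s$, but not on $x$ or $H$. Two distinct components of $\Sigma\cap B$ \emph{face each other} if on each of them $\nu$ points into the side containing the other. The following two-point argument is in the tradition of Frankel \cite{F} and Andrews \cite{An}.

\begin{lemma}\label{gap}
If $P$ and $Q$ face each other, then $|p-q|\geq cH$ for all $p\in P\cap B_{4s}(x)$ and $q\in Q\cap B_{4s}(x)$.
\end{lemma}

\begin{proof}
There is $K>0$ such that $\langle q-p,\eta(p)\rangle\geq-K|q-p|^2$ for all $p\in\partial N$ and $q\in N$. Choose $\zeta:N\to[0,1]$ with compact support in $B$ such that $\|\zeta\|_{C^2}\leq C$, $\zeta\geq\frac12$ on $B_{4s}(x)$ and $\partial_\eta\zeta\geq K\zeta$ on $\partial N$. To construct it, multiply a cutoff with zero normal derivative by a fixed function $N\to[\frac12,1]$ with large normal derivative. The function
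\[
Z(p,q)=\frac{|p-q|}{\zeta(p)^2\zeta(q)^2}
\]
attains a positive minimum $\mu$ on $P\times Q$, say at $(p,q)$. We must show $\mu\geq cH$. Since $H\leq H_0$, we may assume that $\mu$ is small. Put
\[
d=|p-q|,\qquad e=(q-p)/d,\qquad M=1/\min\{\zeta(p),\zeta(q)\},
\]
so that $d\leq dM\leq dM^2\leq\mu$.

If $p\in\partial N$, then $\eta$ is tangent to $P$ and the derivative of $\log Z$ in that direction is at most $K-2K<0$. So $p$ is an interior point, and likewise $q$. The first derivative test shows that the components of $e$ tangent to $P$ at $p$ and to $Q$ at $q$ are $O(dM)$. Its components normal to $N$ are $O(d)$. Thus $\nu(p)$ and $\nu(q)$ both have the form $\pm e+O(dM)$.

To find the signs, let $\sigma$ be the segment from $p$ to $q$. By \eqref{segment},
\[
|\sigma(t)-q|\leq(1-t/2)d,\qquad \zeta(\sigma(t))\geq(1-CtdM)\zeta(p).
\]
Hence $Z(\sigma(t),q)<\mu$ for $t>0$, and $\sigma$ meets $P$ only at $p$. It therefore leaves $p$ into the side containing $Q$, which gives $\nu(p)=e+O(dM)$. By symmetry $\nu(q)=-e+O(dM)$.

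Choose orthonormal bases $v_1,v_2$ of $T_pP$ and $w_1,w_2$ of $T_qQ$ with $|v_j-w_j|\leq CdM$. Differentiate $\log Z$ twice along the geodesics of $P\times Q$ with velocities $(v_j,w_j)$, and add. This gives
\begin{align*}
0&\leq\sum_j\frac{|v_j-w_j|^2}{d^2}+\frac{\langle\mathbf H(q)-\mathbf H(p),e\rangle}{d}-2\Delta_\Sigma\log\zeta(p)-2\Delta_\Sigma\log\zeta(q)\\
&\leq CM^2-\frac Hd .
\end{align*}
So $H\leq CdM^2\leq C\mu$.
\end{proof}

\begin{corollary}\label{count}
Suppose $\Sigma$ separates $N$ and $y,y'\in B_{4s}(x)$. Then at most $2+C|y-y'|/H$ components of $\Sigma\cap B$ separate $y$ from $y'$ in $B$.
\end{corollary}

\begin{proof}
We may perturb $y,y'$ off $\Sigma$. Let $\Omega$ be the component of $N\setminus\Sigma$ into which $\nu$ points. Form the graph whose vertices are the components of $B\setminus\Sigma$ and whose edges are the components of $\Sigma\cap B$. Every edge separates, so it is a tree. The components separating $y$ from $y'$ are the edges $P_1,\dots,P_n$ of a path. The vertices of this path lie alternately inside and outside $\Omega$. Hence at least $(n-2)/2$ of the pairs $P_j,P_{j+1}$ face each other.

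The segment from $y$ to $y'$ lies in $B_{4s}(x)$, and its first intersections with the $P_j$ occur in order. Lemma \ref{gap} gives $cH(n-2)/2\leq2|y-y'|$.
\end{proof}

\section{Area estimate}

In this section $N$ is arbitrary.

\begin{theorem}\label{area1}
If $\Sigma$ separates $N$ and $H>0$, then
\[
|\Sigma|+|\partial\Sigma|\leq C(N,H_0,g_0)/H.
\]
\end{theorem}

We first find many planar pieces in $\Sigma$. They may have arbitrarily many holes, but they are cut out of $\Sigma$ along at most two curves.

\begin{definition}
A \emph{$\Lambda$-piece} is a compact connected planar subsurface $D\subset\Sigma$ with piecewise smooth boundary such that $\Lambda^{-1}\leq|D|\leq\Lambda$, $|\partial D|\leq\Lambda$, and at most two components of $\partial D$ are not contained in $\partial\Sigma$. We call these components the \emph{cuts} of $D$.
\end{definition}

Fix $\psi\in C^\infty(N)$ and $\varepsilon\in(0,1)$. Their choice matters only in Section 5. Let $\Delta_\psi=e^{-\psi}\dv_\Sigma(e^\psi\nabla^\Sigma\,\cdot\,)$, with the Neumann condition on $\partial\Sigma$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Sigma,e^\psi)$.

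\begin{lemma}\label{pieces}
There is $\Lambda$ such that every orientable $\Sigma$ with $|\Sigma|\geq\Lambda$ contains at least $\max\{2,|\Sigma|/\Lambda\}$ disjoint connected relatively open sets $G_j$ with the following properties.
\begin{enumerate}[(a)]
\item $|G_j|\leq\Lambda$, and the first eigenvalue of $-\Delta_\psi$ on $G_j$, with the Dirichlet condition on $\overline{G_j}\setminus G_j$, is at most $\varepsilon/2$.
\item The first eigenfunction $\phi_j\geq0$ with $\|\phi_j\|=1$ satisfies $\phi_j\geq\Lambda^{-1}$ on some $\Lambda$-piece $D_j\subset G_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we follow Korevaar \cite{K} and \cite{GNY}. Cap off $\partial\Sigma$ with disks and extend the metric. The resulting closed Riemann surface carries a nonconstant meromorphic function $h$ of degree at most $g_0+1$, with at most $4g_0$ branch values.

Apply Theorem \ref{gny} to the push-forward under $h$ of the area measure of $\Sigma$, with $n=\lfloor|\Sigma|/a\rfloor$ and $a$ large. Each annulus has measure at least $c_0a$. At least $n/2-4g_0$ of the doubles have measure at most $4a$ and contain no branch value.

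Consider one of these. There is a radial function, equal to $1$ on the annulus, whose Dirichlet integral is bounded by an absolute constant and which is supported in an open annulus or disk $O'$ with closure in the double. We may assume that $h^{-1}(\partial O')$ is transverse to $\partial\Sigma$. By conformal invariance, the pull-back of this function to $\Sigma$ has Rayleigh quotient at most $C/a$. Fix $a$ so that $C/a\leq\varepsilon/2$. Then some component $G$ of $\Sigma\cap h^{-1}(O')$ satisfies (a). It lies in a component $O$ of $h^{-1}(O')$, which is an open disk or annulus. For $|\Sigma|$ large we obtain the required number of sets $G$. In particular $G\neq\Sigma$, so its first eigenvalue $\lambda$ is positive.

The eigenfunction $\phi$ is smooth and positive on $G$ and tends to zero on $\overline G\setminus G$. By \eqref{sobolev} applied to $\phi^2$, both $\int_\Sigma\phi^4$ and $\int_{\partial\Sigma}\phi^2$ are bounded. Since $\|\phi\|=1$ and $|G|\leq4a$, H\"older's inequality gives a constant $t_0>0$ with $|\{\phi\geq2t_0\}|\geq c$. By the coarea formula we can choose $t\in[t_0,2t_0]$, regular for $\phi$ and for $\phi|_{\partial\Sigma}$, so that the compact surface $\{\phi\geq t\}$ has total boundary length at most $C$. By \eqref{sobolev} the areas $a_l$ of its components satisfy $\sum a_l^{1/2}\leq C$, while $\sum a_l\geq c$. So its largest component $D$ has $|D|\geq c$.

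It remains to count the cuts. View $O$ as a sphere with at most two punctures. The boundary circles of $D$ bound disjoint open disks in the complement of $D$. Let $E$ be one that contains no puncture, and suppose $\partial E\not\subset\partial\Sigma$. Then $\phi<t$ somewhere in $E\cap G$, whereas $\phi\geq t$ on $\partial E$. The set $\overline E\cap G$ is compact, so $\phi$ has a local minimum in $E\cap G$. There $\nabla\phi=0$ and $\Delta_\Sigma\phi\geq0$. By the Neumann condition this is true even if the point lies on $\partial\Sigma$. It contradicts $\Delta_\psi\phi=-\lambda\phi<0$. Hence $D$ has at most two cuts.
\end{proof}

Next we show that every piece separates many pairs of points. A piece lying very close to $\partial N$ has almost no volume on one side, so we use the measure
\[
\mathfrak m=\mathcal H^3|_N+\mathcal H^2|_{\partial N}.
\]
Let $Y_s(D)$ be the set of pairs $(x,x')\in N\times N$ with $|x-x'|<s$ for which some component of $\Sigma\cap B_{5s}(x)$ is contained in $D$ and separates $x$ from $x'$ in $B_{5s}(x)$. Call $s$ \emph{dyadic} if $s=2^{-l}s_0$ for an integer $l\geq0$.

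\begin{proposition}\label{visible}
There is $\kappa=\kappa(N,H_0,\Lambda)>0$ such that for every $\Lambda$-piece $D$ there is a dyadic $s\geq\kappa$ for which $Y_s(D)$ contains a Borel set of $\mathfrak m\times\mathfrak m$ measure at least $\kappa$.
\end{proposition}

\begin{proof}
Suppose that $D_i\subset\Sigma_i$ fails the statement with $\kappa=1/i$. As varifolds in $\R^L$ the $D_i$ have bounded mass and bounded first variation. Along a subsequence they converge to a nonzero integral varifold $V$, and the length measures of $\partial D_i$ converge to a finite measure $\beta$. The cuts, parametrised with constant speed, converge to at most two Lipschitz curves. These have $\|V\|$ measure zero.

By the differentiation theorem for measures, we can choose a point $p$ off these curves at which $V$ has a tangent plane of positive multiplicity and $\beta(\overline{B_s(p)})=O(s^2)$. Take coordinates $(y,z)\in\R^2\times\R$ centred at $p$, orthonormal at $p$, in which this plane is $\{z=0\}$. If $p\in\partial N$, the plane must be $T_p\partial N$, and we arrange that $N=\{z\geq0\}$ near $p$.

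Dilate by $1/s_i$, where the dyadic numbers $s_i$ tend to zero slowly. Then $is_i^6\to\infty$, and on compact subsets of $\R^3$ we have the following:
\begin{itemize}
\item $D_i$ converges to a finite positive multiple of the plane $\{z=0\}$;
\item the length of $\partial D_i$ and the mean curvature tend to zero;
\item there are no cuts for large $i$.
\end{itemize}
By the lower bound in \eqref{density}, also $z\to0$ locally uniformly on $D_i$. Let
\[
T=\{9<|y|<11,\ |z|<1\}.
\]

\setcounter{claim}{0}
\begin{claim}
For large $i$ there is a simple closed curve $\gamma_i$ in the interior of $D_i\cap T$ with nonzero winding number about the $z$-axis.
\end{claim}

A generic loop decomposes into simple loops. So if the claim fails, then along a subsequence $D_i\cap T$ lifts injectively to a closed subset of the universal cover $\widetilde T$. Choose the lifts so that points of $D_i$ converging to $(10,0,0)$ lift to a convergent sequence. The lifts have bounded total area, and their first variation in $\widetilde T$ tends to zero. A subsequence converges to a stationary varifold of finite mass, supported in the strip $\widetilde T\cap\{z=0\}$. It is nonzero by \eqref{density}. By the constancy theorem it is a constant multiple of this strip, which has infinite area. This contradiction proves the claim.

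Since $D_i$ is planar, $\gamma_i$ divides it into two parts. Let $D_i'$ be one of them, with an orientation. Put $b=(20,0)$ and $I_y=\{y\}\times[-\frac14,\frac14]$.

\begin{claim}
For large $i$ there is a Borel set of points $y$, of area at least $1$ and contained in the unit disks centred at $0$ and $b$, for which $I_y$ misses $\partial D_i$ and has nonzero intersection number with $D'_i$.
\end{claim}

For $|y|<1$ let $Q_y=[y,y+b]\times[-\frac14,\frac14]$. The length of $\partial D_i$ tends to zero locally, so $Q_y$ misses $\partial D_i$ for all $y$ outside a set of area $o(1)$. For such $y$,
\[
\partial Q_y\cdot D_i'=\pm Q_y\cdot\partial D_i'=\pm Q_y\cdot\gamma_i\neq0,
\]
because the last number is the winding number up to sign. The horizontal sides of $Q_y$ miss $D_i$. So $I_y$ or $I_{y+b}$ has nonzero intersection number with $D_i'$, which proves the claim.

Take $y$ as in Claim 2 and any $x$ within $\frac1{10}$ of $(y,\frac14)$. If $p\in\partial N$, put $x'=(y,0)$. Otherwise take any $x'=(y,z)$ with $-\frac14<z<-\frac18$. The dilated ball $B_{5s_i}(x)$ misses $\gamma_i$ and the cuts. Hence its intersection with $D_i'$ is a union of components of $\Sigma_i\cap B_{5s_i}(x)$. One of them has nonzero intersection number with the path from $x$ to $x'$ along $I_y$, and so it separates $x$ from $x'$. In the original scale these pairs have measure at least $cs_i^6$. For large $i$ both this number and $s_i$ exceed $1/i$, a contradiction.
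\end{proof}

\begin{corollary}\label{stack}
In the situation of Lemma \ref{pieces} there are a dyadic $s\geq\kappa$, points $x,x'$ with $|x-x'|<s$, and $n\geq c|\Sigma|$ components of $\Sigma\cap B_{5s}(x)$ which separate $x$ from $x'$ and lie in distinct pieces $D_j$.
\end{corollary}

\begin{proof}
There are boundedly many dyadic $s\geq\kappa$, so one of them serves for at least $c|\Sigma|$ pieces. Since $\mathfrak m$ is finite, some pair lies in at least $c|\Sigma|$ of the corresponding sets $Y_s(D_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area1}]
If $\Sigma$ is non-orientable, its preimage in the orientation cover of $N$ is connected, orientable and separating, with genus at most $g_0$. So we may assume that $\Sigma$ is orientable. Then either $|\Sigma|<\Lambda$, or Corollaries \ref{stack} and \ref{count} give $c|\Sigma|\leq2+C/H$. The result follows, since $H\leq H_0$ and $|\partial\Sigma|\leq C|\Sigma|$.
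\end{proof}

\section{Area estimate for small mean curvature}

In this section $\Ric_N\geq0$ and $\partial N$ is nonempty and strictly convex. Then $N$ is diffeomorphic to a ball \cite[Theorem 2.11]{FL}. So $\Sigma$ is orientable and separates $N$.

\begin{theorem}\label{area2}
For all $H\in[0,H_0]$ we have $|\Sigma|+|\partial\Sigma|\leq C(N,H_0,g_0)$.
\end{theorem}

We need a substitute for the Euclidean function $|x|^2$. The duality argument below is that of Harvey--Lawson \cite{HL}.

\begin{lemma}\label{convex}
There is $\psi_0\in C^\infty(N)$ with $\tr_\Pi\nabla^2\psi_0\geq1$ for every tangent $2$-plane $\Pi$.
\end{lemma}

\begin{proof}
Otherwise the Hahn--Banach theorem gives a probability measure $V$ on the bundle of $2$-planes with $\int\tr_\Pi\nabla^2\psi\,dV=0$ for all smooth $\psi$. Let $S\subset N$ be the projection of its support. Let $x\in S$ minimise the Riemannian distance $d$ to $\partial N$.

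Near $x$ there is a smooth function $d_*\geq d$ with $d_*(x)=d(x)$, $|\nabla d_*|=1$ and $\Delta d_*<0$. Indeed, take the distance from a slightly less convex surface touching $\partial N$ from outside at a foot point of $x$, and use $\Ric_N\geq0$. For $K$ large, $f=e^{-Kd_*}-|\cdot-x|^4$ satisfies $\tr_\Pi\nabla^2f>0$ for all planes near $x$. Also $f|_S$ has a strict local maximum at $x$.

Let $\chi$ be smooth and convex, zero on $(-\infty,f(x)-\tau]$ and strictly increasing afterwards. For small $\tau>0$ we can cut off $\chi\circ f$ outside a neighbourhood of $x$ so that the cutoff varies near $S$ only where $\chi\circ f$ vanishes. The resulting $\psi$ has $\tr_\Pi\nabla^2\psi\geq0$ over $S$, strictly near $x$. This is a contradiction.
\end{proof}

Put $\psi=\delta\psi_0$ and $\varepsilon=\delta/8$, where $\delta=\delta(N)>0$ is small. Let $\mathcal W$ be the span of the eigenfunctions of $-\Delta_\psi$ on $\Sigma$ with eigenvalue in $(0,\varepsilon]$. For $H=0$ the next result says that $\mathcal W=0$, which is an estimate of Choi--Wang type \cite{CW}. As in \cite{CW,FL}, the proof rests on Reilly's formula \cite{R}. Here, however, the function on $\Sigma$ prescribes the jump of the normal derivative of a harmonic function, and not its boundary values.

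\begin{proposition}\label{reilly}
For all $f\in\mathcal W$ and all Lipschitz functions $F$ on $N$,
\[
|(f,F)|\leq C\sqrt{H|\Sigma|}\,\|f\|\,\|\nabla F\|_{L^2(N)}.
\]
\end{proposition}

\begin{proof}
For $f\in\mathcal W$ the function $q=e^\psi f$ has integral zero on $\Sigma$. So there is $u=u_f\in W^{1,2}(N)$, unique up to constants, with
\begin{equation}\label{potential}
\int_N\langle\nabla u,\nabla F\rangle=\int_\Sigma qF=(f,F)\qquad\text{for all }F\in W^{1,2}(N).
\end{equation}
It is harmonic off $\Sigma$, and $\partial_\eta u=0$. Its outward normal derivatives $u_\pm$ on the two sides of $\Sigma$ satisfy $u_++u_-=q$. We let $+$ denote the side into which $\nu$ points, choosing either normal if $H=0$.

\setcounter{claim}{0}
\begin{claim}
On each side $u\in W^{2,p}$ for all $p<\infty$, and
\begin{multline}\label{identity}
\int_{N\setminus\Sigma}\big(|\nabla^2u|^2+\Ric(\nabla u,\nabla u)\big)+\int_{\partial N}A^{\partial N}(\nabla u,\nabla u)\\
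=2\int_\Sigma\langle\nabla^\Sigma q,\nabla^\Sigma u\rangle-H\int_\Sigma(u_+^2-u_-^2).
\end{multline}
\end{claim}

Extend $q$ smoothly to $N$. Let $w\in C^\infty(N)$ vanish exactly on $\Sigma$, with $\nabla w=\nu$ there. Then $v=u+\frac12|w|q$ has bounded Laplacian on $N$. Its Neumann data $\frac12\operatorname{sgn}(w)\partial_\eta(wq)$ are Lipschitz, because $\partial_\eta(wq)=0$ on $\partial\Sigma$ by the free boundary condition. Hence $v\in W^{2,p}(N)$ for all $p<\infty$.

Take smooth $v_k\to v$ in $W^{2,p}(N)$ with $p>3$, and put $U=v_k-\frac12|w|q$. This function is smooth on each closed side, and its normal derivative has the same jump $q$. The field $\nabla_{\nabla U}\nabla U-\Delta U\,\nabla U$ has divergence
\[
|\nabla^2U|^2+\Ric(\nabla U,\nabla U)-(\Delta U)^2.
\]
Its flux density through a face with outward normal $n$ is
\[
\langle\nabla^TU,\nabla^TU_n\rangle-U_n\Delta^TU-\langle\nabla_{\nabla^TU}n,\nabla^TU\rangle-U_n^2\dv^Tn,
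\]
where $T$ denotes tangential operators. Apply the divergence theorem on both sides and add. The terms containing $\nabla_{\nabla^TU}n$ cancel on $\Sigma$. After integrating by parts on the faces we get \eqref{identity} for $U$, with tangential gradients on $\partial N$, up to fixed multiples of
\[
\int_{N\setminus\Sigma}(\Delta U)^2,\quad\int_{\partial N\setminus\partial\Sigma}b_k\Delta^TU,\quad\int_{\partial N}H_{\partial N}b_k^2,\quad\int_{\partial\Sigma}qb_k .
\]
Here $b_k=\partial_\eta U=\partial_\eta(v_k-v)$ tends to zero uniformly and in $H^{1/2}(\partial N)$. The piecewise defined $\Delta^TU$ is the sum of $\Delta^Tv_k$ and a fixed bounded function, so it is bounded in $H^{-1/2}(\partial N)$. All four terms therefore tend to zero, which proves the claim.

Put $\mathcal E=\int_{N\setminus\Sigma}(|\nabla u|^2+|\nabla^2u|^2)$.

\begin{claim}
If $\delta$ is small, depending only on $N$, then
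\begin{equation}\label{coercive}
\delta\mathcal E\leq2(-\Delta_\psi f,u)+H\int_\Sigma|q|\,|u_+-u_-|.
\end{equation}
\end{claim}

Let $Y=|\nabla u|^2\nabla\psi-\langle\nabla\psi,\nabla u\rangle\nabla u$. By Lemma \ref{convex}, off $\Sigma$ we have
\begin{align*}
\dv Y&=|\nabla u|^2\Delta\psi-\nabla^2\psi(\nabla u,\nabla u)+\nabla^2u(\nabla u,\nabla\psi)\\
&\geq\delta|\nabla u|^2-C\delta|\nabla u||\nabla^2u|.
\end{align*}
The two outward flux densities of $Y$ through $\Sigma$ add up to $-q\langle\nabla^\Sigma\psi,\nabla^\Sigma u\rangle$. Hence, with $C=C(N)$,
\[
\delta\int_N|\nabla u|^2\leq C\delta\int_{N\setminus\Sigma}|\nabla u||\nabla^2u|+C\delta\int_{\partial N}|\nabla u|^2-\int_\Sigma q\langle\nabla^\Sigma\psi,\nabla^\Sigma u\rangle .
\]
Add twice this inequality to \eqref{identity}. For small $\delta$ the first two terms on the right are absorbed, by Young's inequality and strict convexity. Since $\nabla^\Sigma q-q\nabla^\Sigma\psi=e^\psi\nabla^\Sigma f$, the claim follows.

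We may assume $\mathcal W\neq0$. Let $f$ maximise the quadratic form $(f,u_f)=\int_N|\nabla u_f|^2$ on the unit sphere of $\mathcal W$, with maximum $\Theta$. Then the orthogonal projection of $u|_\Sigma$ to $\mathcal W$ is $\Theta f$. Since $\Delta_\psi f\in\mathcal W$,
\[
2(-\Delta_\psi f,u)=2\Theta(-\Delta_\psi f,f)\leq2\varepsilon\Theta\leq\delta\mathcal E/4.
\]
Put $J=\big(\int_\Sigma(u_+^2+u_-^2)\big)^{1/2}$. Then \eqref{coercive} gives $\mathcal E\leq CHJ$.

The jump of $|\nabla u|^2$ across $\Sigma$ is $q(u_+-u_-)$. So \eqref{trace} gives $J^2\leq C|\Sigma|(\mathcal E+J)$. Combining the two inequalities, $J\leq C|\Sigma|$, and hence $\Theta\leq\mathcal E\leq CH|\Sigma|$. The proposition now follows from \eqref{potential} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area2}]
Suppose $|\Sigma|$ is large, and apply Lemma \ref{pieces} with the present $\psi$ and $\varepsilon$. Extend each $\phi_j$ by zero. There are at least two of these functions, so $\mathcal W\neq0$ by the min-max principle. Proposition \ref{reilly} then forces $H>0$, and Theorem \ref{area1} gives $H|\Sigma|\leq C$.

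Take $s,x,x'$ and components $P_1,\dots,P_n$ as in Corollary \ref{stack}, so that $n\geq c|\Sigma|$. Let $U_j$ be the side of $P_j$ containing $x$. These sides are nested. Relabel so that $P_j\subset D_j$ and $U_j\cup P_j\subset U_{j+1}$.

Put $m=\lceil|\Sigma|^{3/4}\rceil$. By the pigeonhole principle there is an index $l$ such that the region $R^+=U_{l+2m}\setminus U_{l-m}$ satisfies
\[
|\Sigma\cap R^+|\leq C|\Sigma|m/n\leq Cm.
\]
Let $R=(U_{l+m}\cup P_{l+m})\setminus U_l$. In $B_{4s}(x)$, a point of $R$ and a point outside $R^+$ are separated by at least $m-1$ components. By Corollary \ref{count} they are at distance at least $\rho=c_1Hm$, for a constant $c_1>0$. Since $Hm\leq C$, we can decrease $c_1$ so that $\rho\leq s$. Define
\[
F=\chi\cdot\big(1-\dist(\cdot,R)/\rho\big)_+,\qquad \Phi=\phi_l+\dots+\phi_{l+m},
\]
where the distance is taken in $\R^L$ and $\chi$ is a cutoff equal to $1$ on $B_{2s}(x)$ and supported in $B_{3s}(x)$.

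We have $0\leq F\leq1$, and $F$ vanishes outside $R^+$. Together with $|G_j|\leq\Lambda$ this gives
\begin{equation}\label{norms}
(F,1)+\|F\|^2+(\Phi,1)+\|\Phi\|^2\leq Cm.
\end{equation}
Each $P_j$ meets $B_s(x)$, so $|P_j\cap B_{2s}(x)|\geq c$ by \eqref{density}. For $l\leq j\leq l+m$ we have $F=1$ and $\phi_j\geq\Lambda^{-1}$ on this set. Hence
\begin{equation}\label{correlation}
(F,\Phi)\geq cm.
\end{equation}

Every point outside $R$ where $F>0$ lies within $2\rho$ of $(P_l\cup P_{l+m})\cap B_{4s}(x)$. These two components have area at most $\Lambda$ each. By \eqref{density}, such points are covered by $C\rho^{-2}$ balls of radius $4\rho$, and so occupy volume at most $C\rho$. Therefore
\begin{equation}\label{energy}
\int_N|\nabla F|^2\leq C+\frac C\rho\leq\frac{C}{Hm}.
\end{equation}

The Neumann heat semigroup of $\Sigma$ dominates that of each $G_j$, so $e^{t\Delta_\psi}\Phi\geq e^{-\varepsilon t/2}\Phi$. Split $e^{t\Delta_\psi}\Phi$ into its constant part, its part in $\mathcal W$, and the remainder, whose eigenvalues exceed $\varepsilon$. Pair with $F$, and apply Proposition \ref{reilly} to the part in $\mathcal W$. By \eqref{norms}--\eqref{energy},
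\[
ce^{-\varepsilon t/2}m\leq(F,e^{t\Delta_\psi}\Phi)\leq\frac{Cm^2}{|\Sigma|}+C|\Sigma|^{1/2}+Ce^{-\varepsilon t}m .
\]
Fix $t$ so that the last term is at most half of the left side. Then $|\Sigma|^{3/4}\leq C|\Sigma|^{1/2}$, which bounds $|\Sigma|$ and hence $|\partial\Sigma|$.
\end{proof}

\section{Compactness Theorem}

As in \cite{AH}, a surface is \emph{almost embedded} if it is locally a finite union of embedded disks or half-disks that may touch but do not cross. Locally graphical convergence is \emph{$1$-sheeted} if each of these is the limit of exactly one graph. We allow the interior of the limit to touch $\partial N$. We quote the following result, which adapts work of White \cite{W}.

\begin{proposition}[\cite{AH}]\label{local}
Let $U=N$ or $U=N\setminus\partial N$. Let $\Sigma_i$ be embedded free boundary CMC surfaces with $H_i\to H$ and bounded area. Suppose $\int|A^{\Sigma_i}|^2$ is bounded on each compact subset of $U$. Then, away from a locally finite set $\Gamma\subset U$, a subsequence converges smoothly and locally graphically in $U$, with finitely many sheets. The limit extends across $\Gamma$ as a smooth almost embedded free boundary surface of mean curvature $H$.
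\end{proposition}

This is the first part of the proof of \cite[Theorem 5.1]{AH}. That argument is local, and rests on the curvature estimate and the removable singularity theorems \cite[Theorems 3.1, 4.2 and 4.3]{AH}. As noted in the introduction of \cite{AH}, the hypothesis on $H_{\partial N}$ serves only to keep the interior of the limit off $\partial N$. Without it, a punctured disk of the limit may be tangent to $\partial N$, and one applies the interior removable singularity theorem to it in an extension of $N$.

\begin{proof}[Proof of the Main Theorem]
The areas are bounded by Theorem \ref{area2}, by Theorem \ref{area1}, or by hypothesis. The lengths are then bounded by \eqref{sobolev}. Pass to a subsequence with $H_i\to H$.

\setcounter{claim}{0}
\begin{claim}
The total curvature is bounded on compact subsets of $N\setminus\partial N$. It is bounded on $N$ if the number of boundary components is bounded.
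\end{claim}

Let $\mathrm{II}$ be the second fundamental form of $\Sigma_i$ in $\R^L$ and $K$ its Gauss curvature. Then $|\mathrm{II}|^2\leq C-2K$. The geodesic curvature of $\partial\Sigma_i$ is bounded by $|A^{\partial N}|$, so the second statement follows from Gauss--Bonnet.

For the first we use the local Gauss--Bonnet argument of Ilmanen \cite{I}. Suppose $B_{2s}(x)$ misses $\partial N$, and let $r=|\cdot-x|$. For regular $t<2s$, the boundary of $S_t=\Sigma_i\cap\{r\leq t\}$ has curvature $k\leq(2|\mathrm{II}|+1/t)/|\nabla^{\Sigma_i}r|$ in $\R^L$. By Fenchel's theorem it has at most $\frac1{2\pi}\int k$ components. Gauss--Bonnet therefore gives
\[
-\int_{S_t}K\leq4\pi g_0+2\int_{\partial S_t}k .
\]
Let $\varphi(t)$ decrease from $1$ at $t=s$ to $0$ at $t=2s$, and integrate against $-(\varphi^2)'dt$. The coarea formula yields
\[
\int|\mathrm{II}|^2\varphi(r)^2\leq C+C\int\varphi(r)|\varphi'(r)|\,(|\mathrm{II}|+1/r).
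\]
The claim follows from Young's inequality.

Proposition \ref{local} now gives the convergence in (1) and (2). Call the limit $\Sigma$. Its disks or half-disks through a point $p$ have a common tangent plane, since otherwise the corresponding sheets of $\Sigma_i$ would intersect. Two of them with the same mean curvature vector at $p$ coincide, by the maximum principle and the Hopf lemma. In particular $\Sigma$ is embedded if $H=0$. The maximum principle also keeps the interior of $\Sigma$ off $\partial N$ if $H_{\partial N}>H$.

Suppose $H>0$. Take a small coordinate cylinder $C_p$ over a disk or half-disk in $T_p\Sigma$, intersected with $N$. In $C_p$ the limit consists of at most two graphs: $w^+$, whose normal $\nu$ points up, and $w^-$, whose normal points down. If both occur, $w^+-w^-$ vanishes to first order at $p$ and has Laplacian $2H$ there. So $w^+>w^-$ somewhere on the outer half of the base, which is an annulus or half-annulus.

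Over this outer half, $\Sigma_i$ consists of disjoint graphs for large $i$. It follows that every upward graph lies above every downward graph. We label them by height as
\begin{equation}\label{order}
\dots<G_2^-<G_1^-<G_1^+<G_2^+<\dots,
\end{equation}
where one of the two families may be empty. If $\Sigma_i$ separates $N$ and $p\notin\Gamma$, the normals alternate along a vertical line. So there is at most one graph of each sign. This completes the proof of (1).

\begin{claim}
In the situation of (2), the convergence is $1$-sheeted if $H>0$.
\end{claim}

Choose disjoint cylinders $C_p$ for $p\in\Gamma$. A component of $\Sigma_i\cap C_p$ separates $C_p$, so its normals alternate along a vertical line. By \eqref{order} it contains at most one graph of each sign.

Suppose a component $P$ contains $G_1^+$ and $G_j^-$ with $j\geq2$. The component $Q$ containing $G_1^-$ is then different from $P$. It crosses a vertical segment from $G_j^-$ to $G_1^+$ exactly once. So it separates two points of $P$, which is impossible. The same applies with the signs exchanged. Thus a component containing $G_1^+$ or $G_1^-$ contains no $G_j^\pm$ with $j\geq2$.

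Outside the inner halves of the cylinders, $\Sigma_i$ is locally a union of graphs for large $i$. Call a point there \emph{first} if its graph comes first, in the direction of $\nu$, among those converging to the same disk of $\Sigma$. This property is locally constant, because the graphs are disjoint and a disk of $\Sigma$ is locally determined by a point and its normal. In \eqref{order} the first graphs are $G_1^\pm$.

Take the union of the first points and of the components of $\Sigma_i\cap C_p$ containing $G_1^+$ or $G_1^-$. By the above, this set is open and closed in $\Sigma_i$ and contains no other graph. It is nonempty and $\Sigma_i$ is connected. So all graphs are first, which proves the claim.

\begin{claim}
In the situation of (2) and case (i), there are at most two sheets if $H=0$.
\end{claim}

Here $\Sigma$ is a connected properly embedded minimal surface in a ball, and so it is two-sided. If there are three sheets, two of them have the same mean curvature with respect to the normal $\nu$ of $\Sigma$. Their difference solves a homogeneous linear problem. After normalisation it converges, by the Harnack inequality, to a positive Jacobi field on $\Sigma\setminus\Gamma$ satisfying the linearised free boundary condition (see \cite{ACS}). Hence
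\[
\int_\Sigma\big(|A^\Sigma|^2+\Ric(\nu,\nu)\big)\varphi^2+\int_{\partial\Sigma}A^{\partial N}(\nu,\nu)\varphi^2\leq\int_\Sigma|\nabla\varphi|^2
\]
for all $\varphi$ vanishing near $\Gamma$. Logarithmic cutoffs allow $\varphi=1$, which forces $\partial\Sigma=\emptyset$. But $\Delta_\Sigma\psi_0\geq1$ by Lemma \ref{convex}, and this is impossible on a closed surface. This proves the claim and the theorem.
\end{proof}

\begin{remark}\label{ex1}
Both conditions in (ii) are needed. Let $N=S\times[0,1]$, where $S$ is a closed orientable hyperbolic surface. If $\gamma_i$ are separating simple closed geodesics of unbounded length, then $\gamma_i\times[0,1]$ are separating free boundary minimal annuli of unbounded area.

For non-separating examples with fixed $H>0$, let $S_0\subset S$ be a one-holed torus with geodesic boundary. A shortest cycle in a primitive class of $H_1(S_0;\mathbb Z)$ is a sum of disjoint simple closed geodesics. It is therefore a single non-separating one, $\gamma$ (compare \cite{MR}). These geodesics have unbounded length.

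For small $t>0$, independent of $\gamma$, the curve $\gamma^t$ at distance $t$ to the left of $\gamma$ is embedded. Otherwise a point of the hyperbolic plane would lie at distance $t$ to the left of two disjoint lifts. These would run $O(t)$-close in opposite directions along a fixed length. Replacing the two long sides of the thin quadrilateral between them by its short sides would shorten $\gamma$ in its homology class. Thus the annuli $\gamma^t\times[0,1]$ are embedded and free boundary, with $H=\tanh t$ and unbounded area.
\end{remark}

\begin{remark}\label{ex2}
Two sheets occur in the unit ball of $\R^3$. Consider the Delaunay surface $z=\pm u(r)$, $r\geq\tau$, given by
\[
u(\tau)=0,\qquad \frac{ru'}{\sqrt{1+u'^2}}=\tau+\frac H2(r^2-\tau^2),\qquad H=\lambda\tau|\log\tau|.
\]
As $\tau\to0$, the function $u/(\tau|\log\tau|)$ tends to $1+\lambda r^2/4$ in $C^1$ near $r=1$, uniformly for $\lambda\in[3,5]$. The surface is orthogonal to the unit sphere when $ru'-u=0$ at the intersection. After the same normalisation this quantity tends to $\lambda/4-1$. So for every small $\tau$ some $\lambda\in(3,5)$ gives an embedded free boundary CMC annulus. These annuli converge to the equatorial disk with two sheets.
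\end{remark}

\begin{remark}\label{ex3}
The bound on the number of boundary components cannot be removed from (2). The unit ball contains embedded free boundary minimal surfaces of genus zero that converge as varifolds to the boundary sphere \cite{KS,KKMS}. For these the limit in (1) is empty.
\end{remark}

\end{document}
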